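\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[The discrete spherical maximal theorem]
{The discrete spherical maximal theorem:\\ A proof by Gaussian averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Magyar, Stein and Wainger that the
spherical maximal operator on $\Z^d$, $d\ge5$, is bounded on $\ell^p$ for
$p>d/(d-2)$. The operator is majorized pointwise by a superposition of
lacunary maximal functions of modulated Gaussians, and these are estimated by
the theorems of Hardy--Littlewood and Plancherel. No approximation formula,
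sampling principle or Euclidean spherical maximal theorem is needed. Ionescu's
endpoint estimate follows from the same two steps.
\end{abstract}

\maketitle

\section{Introduction}

The maximal function formed from the averages over spheres in $\R^d$, $d\ge2$,
is bounded on $L^p$ when $p>d/(d-1)$; this is due to Stein [S] for $d\ge3$ and
to Bourgain [B2] in the plane. Its counterpart on $\Z^d$ was treated by Magyar,
Stein and Wainger [MSW], who combined the Euclidean theorem with a sampling
principle and the circle method. Our purpose is to show that their result, in
its full range, can be deduced directly from the Hardy--Littlewood maximal
theorem.

Let $\lambda$ run over the positive numbers whose squares are integers, and let
$N(\lambda)$ count the points $m\in\Z^d$ with $|m|=\lambda$. For a function $f$
on $\Z^d$ put
\[
A_\lambda f(n)=\frac1{N(\lambda)}\sum_{|m|=\lambda}f(n-m),
\qquad
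A_\star f(n)=\sup_\lambda|A_\lambda f(n)| .
\]
The result to be proved is the following.

\begin{theorem}[Magyar, Stein and Wainger]
If $d\ge5$ and $\frac d{d-2}<p\le\infty$, then
\[
\|A_\star f\|_{p}\le C_{d,p}\|f\|_{p}\qquad\text{for all } f\in\ell^p(\Z^d).
\]
\end{theorem}

Neither the condition on $d$ nor that on $p$ can be relaxed, as the examples of
Ionescu recorded in [MSW, \S8] show.

The argument has two stages. To each reduced fraction $a/q\in(0,1]$ and each
real $s$ we attach an operator $T_{a/q,s}$: it is a maximal function, over
scales $\Lambda$ that are powers of $2$, of the Gaussian of width $\Lambda$
multiplied by $e^{2\pi it|m|^2}$, where $t=a/q+s/(2\Lambda^2)$. The first stage
(Sections 2 and 3, with one lemma deferred to Section 5) is to estimate this
operator. It is trivially dominated by the Hardy--Littlewood maximal function,
and we show that its norm on $\ell^2$ is $O(q^{-d/2}(1+|s|)^{1-d/2})$. The
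second stage (Section 4) is the pointwise inequality
\begin{equation}\label{eq:major}
A_\star f\le C\sum_{a/q}\int_{\R}T_{a/q,s}f\,ds .
\end{equation}
The theorem then follows by interpolating each term and summing. The point is
that the distance from $t$ to $a/q$ is measured in units of $\Lambda^{-2}$. The
Jacobian of this change of variable cancels the factor $\Lambda^2$ by which a
sphere is sparser than a ball. The supremum over all scales can therefore be
taken inside the integral, and no main term has to be split off. Section 6,
which is not needed for the theorem, derives from \eqref{eq:major} the
restricted weak type estimate of Ionescu [I] at $p=d/(d-2)$.

The closest earlier work is that of Magyar [M], who treated the radii in a
single dyadic interval. The representation of the sphere as an integral of
Gaussians, and the idea of taking absolute values under that integral, are his.
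To pass to all radii, [MSW] approximates $A_\lambda$ by a series built from
Euclidean spherical means, transfers Stein's theorem to each term, and controls
the error with the help of [M]. The proofs of Ionescu [I] and of Kesler, Lacey
and Mena [KLM] give more than the theorem, but they use the same approximation
and transference. Lyall, Magyar, Newman and Woolfitt [LMNW] removed these two
ingredients in the case $p=2$, by decomposing $f$ in frequency with respect to
the moduli $\operatorname{lcm}(1,\dots,2^j)$. Here we reach every $p>d/(d-2)$,
and we need no such decomposition. Discrete Gaussians also appear, in a
different way, in the dimension-free bounds for $p\ge2$ of Hormozi,
Niksi\'nski and Wr\'obel [HNW].

Two devices in Section 3 are borrowed. The comparison of a maximal function
with a positive one by means of a square function is classical (see [S],
[SW]), and the absorption of the Gauss sums into a multiplier independent of
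the scale comes from [MSW, \S3]. In spirit, \eqref{eq:major} also resembles the
Mellin transform proof of Stein's theorem by Cowling and Mauceri [CM].

\section{Gaussian averages}

We collect here the standard facts that will be used. Throughout, $d\ge5$, the
letters $C,c$ denote positive constants depending only on $d$, and
$e(t)=e^{2\pi it}$. Convolutions and norms are taken on $\Z^d$, and
$\widehat f(\xi)=\sum_m f(m)e(-m\cdot\xi)$. For $r>0$ and
$\operatorname{Re}z>0$ let
\[
\varphi_{r,z}(m)=r^{-d}e^{-\pi z|m|^2/r^2},
\qquad\text{and put}\qquad
Hf=\sup_{r\ge1/3}\ \varphi_{r,1}*|f| .
\]
On splitting the sum into dyadic shells, one sees that $Hf$ is at most $C$
times the Hardy--Littlewood maximal function of $f$ on $\Z^d$. Hence
\begin{equation}\label{eq:HL}
\#\{Hf>\alpha\}\le C\alpha^{-1}\|f\|_1\quad(\alpha>0),
\qquad \|Hf\|_2\le C\|f\|_2 .
\end{equation}
Next, for an integer $q\ge1$ let $P_r=q^d\,\one_{q\Z^d}\,\varphi_{r,1}$. If
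$g_b(n)=g(b+qn)$, then $P_r*g\,(b+qn)=\varphi_{r/q,1}*g_b\,(n)$. Applying
\eqref{eq:HL} to each $g_b$, and summing the squares over $b$ modulo $q$, we get
\begin{equation}\label{eq:HLq}
\Big\|\sup_{r\ge q/3}|P_r*g|\Big\|_2\le C\|g\|_2 .
\end{equation}

The Poisson summation formula gives
$\widehat{\varphi_{r,z}}(\xi)=z^{-d/2}\sum_{b\in\Z^d}e^{-\pi r^2|\xi-b|^2/z}$,
with the principal branch of the power. Consequently, if $\gamma$ is a
$q\Z^d$-periodic function on $\Z^d$ and
$\chi(m)=\sum_{\ell\bmod q}\gamma(\ell)\,e(\ell\cdot m/q)$, then
\begin{equation}\label{eq:poisson}
(\chi\,\varphi_{r,z})^\wedge(\xi)
=z^{-d/2}\sum_{\ell\in\Z^d}\gamma(\ell)\,e^{-\pi r^2|\xi-\ell/q|^2/z}.
\end{equation}
We shall use this for two functions $\chi$. The first is $q^d\one_{q\Z^d}$, for
which $\gamma\equiv1$. The second is $e(a|m|^2/q)$ with $(a,q)=1$, for which
$\gamma$ is the Gauss sum
$G(\ell)=q^{-d}\sum_{m\bmod q}e\big((a|m|^2-\ell\cdot m)/q\big)$.
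Expanding the square, and calling $h$ the difference of the two variables, we
have
\begin{equation}\label{eq:gauss}
|G(\ell)|^2\le q^{-2d}\sum_{h\bmod q}\Big|\sum_{m\bmod q}e(2a\,h\cdot m/q)\Big|
=q^{-d}\,\#\{h\bmod q:\ 2h\equiv0\}\le(2/q)^d .
\end{equation}

Finally we recall the Marcinkiewicz theorem [G, Theorem 1.3.2]. Let
$1\le p_0<p_1\le\infty$, $0<\theta<1$, and $1/p=(1-\theta)/p_0+\theta/p_1$. A
sublinear operator of weak types $(p_0,p_0)$ and $(p_1,p_1)$, with bounds $B_0$
and $B_1$, has norm on $\ell^p$ at most $B_0^{1-\theta}B_1^\theta$ times a
constant depending only on the exponents.

\section{The main estimate}

Fix a reduced fraction $a/q\in(0,1]$ and a real number $s$, and write $z=1-is$.
Call $\Lambda$ \emph{admissible} if
\[
\Lambda\in\{1,2,4,8,\dots\}\qquad\text{and}\qquad 3\Lambda\ge q|z| .
\]
We define
\[
K_\Lambda(m)=K_\Lambda^{a/q,s}(m)=e(a|m|^2/q)\,\varphi_{\Lambda,z}(m),
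\qquad
T_{a/q,s}f=\sup_{\Lambda\text{ admissible}}|K_\Lambda*f| .
\]

\begin{proposition}\label{prop:T}
For all $a/q$ and $s$,
\begin{itemize}
\item[(a)] $T_{a/q,s}f\le Hf$ pointwise;
\item[(b)] $\|T_{a/q,s}f\|_2\le C\,q^{-d/2}|z|^{1-d/2}\,\|f\|_2$.
\end{itemize}
\end{proposition}

Part (a) holds because $|K_\Lambda|=\varphi_{\Lambda,1}$.

To prove (b) we compare $K_\Lambda$ with the positive kernel $P_\Lambda$. For
$\xi\in\R^d$ let $\ell_\xi$ be the lattice point for which
$q\xi-\ell_\xi\in(-\frac12,\frac12]^d$. Since $G$ is $q\Z^d$-periodic,
$G(\ell_\xi)$ is a $\Z^d$-periodic function of $\xi$. Set
\[
D_\Lambda(\xi)=z^{d/2}\widehat{K_\Lambda}(\xi)-G(\ell_\xi)\,\widehat{P_\Lambda}(\xi).
\]

\begin{lemma}\label{lem:D}
For every $\xi$ we have
$\displaystyle\sum_{\Lambda\text{ admissible}}|D_\Lambda(\xi)|\le Cq^{-d/2}|z|$.
\end{lemma}

Let us assume the lemma for the moment. Define $g$ and $R_\Lambda$ by
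$\widehat g(\xi)=G(\ell_\xi)\widehat f(\xi)$ and
$\widehat{R_\Lambda}=D_\Lambda\widehat f$. Then $g$ does not depend on
$\Lambda$, and $z^{d/2}K_\Lambda*f=P_\Lambda*g+R_\Lambda$. Admissible scales
satisfy $\Lambda\ge q/3$, so
\[
|z|^{d/2}\,T_{a/q,s}f\le\sup_{r\ge q/3}|P_r*g|
+\Big(\sum_{\Lambda\text{ admissible}}|R_\Lambda|^2\Big)^{1/2}.
\]
By \eqref{eq:HLq}, Plancherel's theorem and \eqref{eq:gauss}, the first term on
the right has $\ell^2$ norm at most $C\|g\|_2\le Cq^{-d/2}\|f\|_2$. By
Plancherel's theorem and the lemma, the second has $\ell^2$ norm at most
$Cq^{-d/2}|z|\,\|f\|_2$. Since $|z|\ge1$, this proves (b).

\section{The majorization of $A_\lambda$}

Concerning $N(\lambda)$ we need only the classical lower bound
\begin{equation}\label{eq:N}
N(\lambda)\ge c\,\lambda^{d-2}.
\end{equation}
We recall how it follows from Jacobi's four-square theorem [HW, Chapter 20], by
which an odd $j\ge1$ has $8\sum_{i\mid j}i\ge8j$ representations as a sum of
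four squares. Consider the $y\in\Z^{d-4}$ such that $|y|^2\le\lambda^2/2$ and
$\lambda^2-|y|^2$ is odd. The parity condition defines a coset of a sublattice
of index two, and either $y=0$ or a unit vector qualifies; so there are at
least $c\lambda^{d-4}$ such $y$. Each can be completed to a lattice point of
norm $\lambda$ in at least $4\lambda^2$ ways, which gives \eqref{eq:N}.

\begin{proposition}\label{prop:major}
Inequality \eqref{eq:major} holds at every point of $\Z^d$ for every bounded
$f$, the sum being over the reduced fractions in $(0,1]$.
\end{proposition}

To see this, fix $n$ and $\lambda$, and let $\Lambda$ be the power of $2$ with
$\lambda\le\Lambda<2\lambda$. The absolutely convergent series
\[
F(t)=\sum_{m\in\Z^d}e(t|m|^2)\,\varphi_{\Lambda,1}(m)\,f(n-m)
\]
has period $1$, and
\[
\int_0^1F(t)\,e(-\lambda^2t)\,dt
=\Lambda^{-d}e^{-\pi\lambda^2/\Lambda^2}N(\lambda)\,A_\lambda f(n).
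\]
By \eqref{eq:N}, therefore, $|A_\lambda f(n)|\le C\Lambda^2\int_0^1|F(t)|\,dt$.

Dirichlet's approximation theorem says that the intervals
$|t-a/q|\le1/(q\Lambda)$, where $a/q\in(0,1]$ is reduced and $q\le\Lambda$,
cover $\R/\Z$. Their overlaps do no harm, since we are integrating $|F|$. On
such an interval substitute $t=a/q+s/(2\Lambda^2)$. Then $\Lambda^2dt=ds/2$ and
$F(t)=K_\Lambda^{a/q,s}*f(n)$. Moreover $|s|\le2\Lambda/q$, so that
$q|z|\le q+q|s|\le3\Lambda$; that is, $\Lambda$ is admissible. Hence
\[
|A_\lambda f(n)|
\le C\sum_{a/q:\ q\le\Lambda}\ \int_{|s|\le2\Lambda/q}|K_\Lambda^{a/q,s}*f(n)|\,ds
\le C\sum_{a/q}\int_\R T_{a/q,s}f(n)\,ds .
\]
The last expression does not involve $\lambda$, and the proposition is proved.

\medskip
We can now prove the theorem. Suppose first that $\frac d{d-2}<p<2$, and put
$\theta=2(1-1/p)$, so that $4/d<\theta<1$. By Proposition~\ref{prop:T}(a) and
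\eqref{eq:HL}, the operators $T_{a/q,s}$ are uniformly of weak type $(1,1)$.
Interpolation with Proposition~\ref{prop:T}(b) gives
\[
\|T_{a/q,s}f\|_p\le C_{d,p}\,q^{-\theta d/2}\,|z|^{-\theta(d-2)/2}\,\|f\|_p .
\]
There are at most $q$ fractions with denominator $q$. So by
Proposition~\ref{prop:major} and Minkowski's inequality,
\[
\|A_\star f\|_p\le C_{d,p}\Big(\sum_{q=1}^\infty q^{1-\theta d/2}\Big)
\Big(\int_\R|1-is|^{-\theta(d-2)/2}\,ds\Big)\|f\|_p .
\]
The series converges because $\theta d/2>2$, and the integral because
$\theta(d-2)/2>2-4/d>1$. The exponents $p\ge2$ follow by interpolation with the
obvious bound $\|A_\star f\|_\infty\le\|f\|_\infty$. Only Lemma~\ref{lem:D}
remains to be checked.

\section{Proof of Lemma \ref{lem:D}}

Fix $\xi$, and write $u_\ell=\pi\Lambda^2|\xi-\ell/q|^2$ and $u=u_{\ell_\xi}$.
By \eqref{eq:poisson},
\[
D_\Lambda(\xi)=\sum_{\ell\in\Z^d}
\big(G(\ell)\,e^{-u_\ell/z}-G(\ell_\xi)\,e^{-u_\ell}\big).
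\]
Since $\operatorname{Re}(1/z)=|z|^{-2}\le1$, both exponentials have modulus at
most $e^{-u_\ell/|z|^2}$. Thus \eqref{eq:gauss} gives
\begin{equation}\label{eq:two}
|D_\Lambda(\xi)|\le(2/q)^{d/2}\Big(|e^{-u/z}-e^{-u}|
+2\sum_{\ell\ne\ell_\xi}e^{-u_\ell/|z|^2}\Big).
\end{equation}

The first term in the parentheses vanishes for every $\Lambda$ if
$q\xi=\ell_\xi$. Otherwise $u>0$. The term is then at most $|u/z-u|\le2u$,
because $|e^{-v}|\le1$ for $\operatorname{Re}v\ge0$; it is also at most
$2e^{-u/|z|^2}\le2|z|^2/u$. As $\Lambda$ runs through the powers of $2$, $u$
runs through a geometric progression of ratio $4$. Using the first bound when
$u\le|z|$ and the second when $u>|z|$, we find
\[
\sum_\Lambda|e^{-u/z}-e^{-u}|\le\tfrac83|z|+\tfrac83|z| .
\]

For the other term put $\rho=\Lambda/(q|z|)$, so that
$u_\ell/|z|^2=\pi\rho^2|q\xi-\ell|^2$. Comparing coordinates shows that
$|q\xi-\ell|\ge\frac12|\ell-\ell_\xi|$. Since $e^{-v}\le d!\,v^{-d}$ for $v>0$,
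\[
\sum_{\ell\ne\ell_\xi}e^{-u_\ell/|z|^2}
\le C\rho^{-2d}\sum_{b\in\Z^d\setminus\{0\}}|b|^{-2d}\le C\rho^{-2d}.
\]
For admissible $\Lambda$ the numbers $\rho$ form a geometric progression of
ratio $2$ and are all at least $1/3$, so these bounds have sum at most $C$.
Inserting the two estimates in \eqref{eq:two} proves the lemma, and with it the
theorem.

\section{The endpoint}

Propositions \ref{prop:T} and \ref{prop:major} also contain the main result
of [I].

\begin{proposition}[Ionescu]
For every finite set $E\subset\Z^d$ and every $\alpha>0$,
\[
\#\{A_\star\one_E>\alpha\}\le C\,\alpha^{-d/(d-2)}\,\#E .
\]
\end{proposition}

As in [I], we use Bourgain's method [B1] of splitting the operator at a level
that depends on $\alpha$. Let $\mu$ denote the measure $\sum_{a/q}\int ds$ on
the set of pairs $(a/q,s)$, and put $w=q|z|^{1-2/d}$. The bound in
Proposition~\ref{prop:T}(b) is then $Cw^{-d/2}$. For every $L>0$,
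\[
\mu\{w\le L\}\le\int_\R\ \sum_{q\le L|z|^{-1+2/d}}q\ ds
\le L^2\int_\R|z|^{-2+4/d}\,ds\le CL^2 .
\]
Summing over the regions $2^jL<w\le2^{j+1}L$, $j\ge0$, we deduce that
$\int_{w>L}w^{-d/2}\,d\mu\le CL^{2-d/2}$. Now apply Proposition~\ref{prop:T}(a)
to the part of \eqref{eq:major} where $w\le L$, and
Proposition~\ref{prop:T}(b) to the rest. The result is
\[
A_\star f\le CL^2Hf+S_Lf,\qquad\text{where}\quad\|S_Lf\|_2\le CL^{2-d/2}\|f\|_2 .
\]
For $f=\one_E$, \eqref{eq:HL} and Chebyshev's inequality yield
\[
\#\{A_\star\one_E>\alpha\}\le C\big(L^2\alpha^{-1}+L^{4-d}\alpha^{-2}\big)\,\#E ,
\]
and the choice $L=\alpha^{-1/(d-2)}$ finishes the proof.

\end{document}
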